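# The principal value of Lévy local times and planar Brownian motion

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $X$ be a real Lévy process with local times and let $Y(t)={\rm p.v.}\int_0^t ds/X(s)$. It is known that $Y$, observed at the inverse local time of $X$ at zero, is a Cauchy process whose law does not depend on $X$. We describe what $Y$ does in between. For a class containing the stable processes with two-sided jumps, the whole trajectory of $Y$ is, up to a time change, the boundary term of a planar Brownian motion reflected horizontally in an explicit domain. In the stable case the domain is a wedge. For general $X$ we solve the Feynman–Kac problem for $Y$ by uniformizing a strip. When $X$ is Brownian motion the solution is in closed form.

**Running title.** Principal values and planar Brownian motion.

## 1. Introduction

Let $\{X(t);\,t\ge0\}$ be a real Lévy process starting from 0, with $\mathbb Ee^{i\xi X(t)}=e^{-t\psi(\xi)}$. Our standing assumption is

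$$\int_{\mathbb R}\frac{d\xi}{1+\Re\psi(\xi)}<\infty,\qquad |\Im\psi|\le c\,(1+\Re\psi).\tag{1.1}$$

It holds for every symmetric Lévy process with local times and for every strictly stable process of index $\alpha>1$. Put

$$Y(t):=\lim_{\varepsilon\to0}\int_0^t\mathbf 1_{\{|X(s)|>\varepsilon\}}\frac{ds}{X(s)},\qquad L(t):=\lim_{\varepsilon\to0}\frac{\pi}{2\varepsilon}\int_0^t\mathbf 1_{\{|X(s)|\le\varepsilon\}}\,ds.\tag{1.2}$$

Both limits exist in $L^2$ and are continuous in $t$ (Section 3). The process $Y$ is the principal value, or Hilbert transform, of the local times of $X$, and $L$ is $\pi$ times the local time at 0. Let $\tau(l):=\inf\{t:L(t)>l\}$. We write $\mathbf e_q$ for an exponential variable of rate $q>0$, independent of everything else.

The basic identity of the subject is the following.

**Theorem A.** (Biane and Yor [6], Fitzsimmons and Getoor [10], Bertoin [3]) *Let $X$ be recurrent and put $m:=\Re\int_0^\infty d\xi/(q+\psi(\xi))$. Then*

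$$\mathbb E\exp\big(-q\tau(l)+i\lambda Y(\tau(l))\big)=\exp\big(-l\lambda\coth(m\lambda)\big),\qquad\lambda\in\mathbb R.\tag{1.3}$$

In particular, $Y\circ\tau$ is a standard Cauchy process, whatever $X$ is. For Brownian motion there is also an almost sure theory, which begins with the next result.

**Theorem B.** (Hu and Shi [12], Hu [11]) *If $X$ is a standard Brownian motion, then almost surely*

$$\limsup_{T\to\infty}\frac{Y(T)}{\sqrt{T\log\log T}}=\sqrt8,\qquad 0<\liminf_{T\to\infty}\sqrt{\frac{\log\log T}{T}}\,\sup_{t\le T}|Y(t)|<\infty.$$

The increments of $Y$ were studied by Csáki et al. [8] and by Csáki and Hu [9]. These papers work with upper and lower estimates for suprema rather than with exact laws, and [9] records the folklore that $Y$ resembles a Brownian motion. Bertoin studied the Markov pair $(X,Y)$ in the Brownian case [2], and described $Y$ during an excursion when $X$ has no negative jumps [5]. With jumps of both signs, $Y$ oscillates within each excursion, and Theorem A does not control these oscillations; see the discussion in Simon [16].

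Two questions arise. What is the law of $Y$ as a process? And why does (1.3) depend on $X$ only through one number? We show that both are answered by planar Brownian motion.

Let $W_1,W_2$ be independent standard Brownian motions and $Z:=W_1+i|W_2|$. Let $\widetilde L$ be the local time (occupation density) of $W_2$ at 0, and $\widetilde\tau$ its inverse.

Given continuous functions $f_1\le f_2$ with $f_1(0)\le0\le f_2(0)$, the *lazy path* between them starts from 0, stays in $[f_1,f_2]$, and moves only when one of the two barriers pushes it (see Fact 2.1).

The Fréchet distance between two continuous paths on compact time intervals is the infimum of the uniform distances between their continuous non-decreasing reparametrizations. Identifying paths at distance zero gives a separable metric space. We write $\simeq$ for equality in law in this space, that is, for equality in law up to a time change.

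For the first theorem we assume that $\psi$ extends from $(0,\infty)$ to a continuous function on $\{\Re z\ge0\}$, holomorphic in the interior, such that for some $c,\delta>0$

$$\Re\frac{\psi(z)}z>0\quad(z\ne0),\qquad \Re\frac{\psi(z)}z\ge c|z|^\delta\quad(|z|\ge1).\tag{1.4}$$

This holds for strictly stable processes with $1<\alpha<2$ and jumps of both signs. It is preserved when an independent Brownian motion, or an independent strictly stable process of index $>1$, is added. Define

$$J(z):=i\int_z^\infty\frac{d\eta}{q+\psi(\eta)},\qquad J(\infty):=0.\tag{1.5}$$

Thus $\Im J(0)=m$.

**Theorem 1.1.** *Assume* (1.4) *and let $q>0$. Then $J$ maps $\{\Re z\ge0\}\cup\{\infty\}$ homeomorphically onto a set*

$$D=\{s+iv:\ 0\le v\le m,\ d_-(v)\le s\le d_+(v)\},$$

*where $d_\pm$ are continuous and coincide exactly at $0$ and $m$. Let $\widetilde e$ be the hitting time of $m$ by $|W_2|$, and let $\widetilde Y$ be the lazy path between $W_1-d_+(|W_2|)$ and $W_1-d_-(|W_2|)$. Then*

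$$\{(Y(t),L(t));\ 0\le t\le\mathbf e_q\}\ \simeq\ \{(\widetilde Y(t),\widetilde L(t));\ 0\le t\le\widetilde e\}.\tag{1.6}$$

In words, let the set $D$ slide along the real axis, dragged by the Brownian motion $Z$ that it contains. Its position traces the trajectory of $Y$.

**Theorem 1.2.** *Let $X$ be strictly stable with $1<\alpha<2$ and jumps of both signs. Put $\rho:=\mathbb P(X(1)>0)$ and $\hat\rho:=1-\rho$. Let $\widetilde Y$ be the lazy path between*

$$f_1:=W_1+\cot(\pi\alpha\hat\rho)\,|W_2|\qquad\text{and}\qquad f_2:=W_1-\cot(\pi\alpha\rho)\,|W_2|.$$

(i) *For every $l>0$,*

$$\{(Y(t),L(t));\ t\le\tau(l)\}\ \simeq\ \{(\widetilde Y(t),\widetilde L(t));\ t\le\widetilde\tau(l)\}.$$

*In particular,*

$$\Big(Y(\tau(l)),\ \max_{[0,\tau(l)]}Y,\ \min_{[0,\tau(l)]}Y\Big)\ \overset{\rm law}=\ \Big(W_1(\widetilde\tau(l)),\ \max_{[0,\widetilde\tau(l)]}f_1,\ \min_{[0,\widetilde\tau(l)]}f_2\Big).\tag{1.7}$$

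(ii) *For $a<0<b$, the probability that $Y$ hits $b$ before $a$ is $\frac2\pi\arcsin\sqrt u$, where $u\in(0,1)$ solves*

$$\frac{\Gamma(\alpha)}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\int_0^u s^{\alpha\rho-1}(1-s)^{\alpha\hat\rho-1}\,ds=\frac{|a|}{b-a}.\tag{1.8}$$

The next theorem needs only (1.1), and it concerns $Y$ in its own time scale. Let $V$ be a Borel function with $0<\inf V\le\sup V<\infty$, and put

$$M(t):=\exp\Big(-\int_0^tV(Y(s))\,ds\Big).$$

We write $\mathbb E_{x,h}$ for expectation when $(X,Y)$ starts from $(x,h)$.

**Theorem 1.3.** *There is a homeomorphism $\Phi$ of $\mathbb R\times[0,\infty]$ onto the strip $\{0\le\Im z\le\pi/2\}$ which, in the interior, is a $W^{1,2}_{\rm loc}$ solution of*

$$\partial_y\Phi(y,\xi)=i\big(\psi(\xi)+V(y)\big)\,\partial_\xi\Phi(y,\xi),\tag{1.9}$$

*and which satisfies $\Phi(y,\infty)=F(y)$ and $\Phi(y,0)=G(y)+i\pi/2$ with $F,G$ real and increasing. It is unique up to a real additive constant. For every $h\in\mathbb R$ the following hold.*

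(i) *For Borel $g\ge0$,*

$$\mathbb E_{0,h}\int_0^\infty M(t)\,g(Y(t))\,dL(t)=\frac1\pi\int_{\mathbb R}g(y)\log\coth\frac{|F(y)-F(h)|}2\,dy.\tag{1.10}$$

(ii) *For $y\in\mathbb R$ and $0\le\xi<\infty$,*

$$\mathbb E_{0,h}\int_0^\infty M(t)\big(\psi(\xi)+V(Y(t))\big)e^{i\xi X(t)}\mathbf 1_{\{Y(t)>y\}}\,dt=\frac1{\pi i}\log\tanh\frac{\Phi(y,\xi)-F(h)}2.\tag{1.11}$$

*In particular,*

$$\mathbb E_{0,h}\int_0^\infty M(t)V(Y(t))\mathbf 1_{\{Y(t)\le y\}}\,dt=\frac2\pi\arctan e^{G(y)-F(h)}.\tag{1.12}$$

In the coordinates $F$ and $G$, (1.10) and (1.12) are the Green function and the exit law of a planar Brownian motion in the strip, reflected on the lower edge and killed on the upper one. So the process and the potential enter these formulas only through two changes of variable. As $V$ varies, (1.11) determines the joint law of $X(t)$, $Y(t)$ and the occupation measure of $Y$.

**Theorem 1.4.** *Let $X$ be a standard Brownian motion.*

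(i) *Let $\phi_+$ and $\phi_-$ be positive solutions of $2\phi''=V\phi$, increasing and decreasing respectively, and let $\omega:=\phi_+'\phi_--\phi_+\phi_-'$ be their Wronskian. The measure $g\mapsto\mathbb E_{0,h}\int_0^\infty M(t)g(Y(t))\,dt$ has the density*

$$\frac1{2\pi}\,\frac{\omega}{\phi_+'(y)\phi_-(h)-\phi_-'(y)\phi_+(h)}\,\sqrt{\frac{\phi_+(h)\phi_-(h)}{-\phi_+'(y)\phi_-'(y)}},\qquad y\in\mathbb R.\tag{1.13}$$

(ii) *Let $a<0<b$ and $k:=\sqrt{q/2}$. For $y\in(a,b)$,*

$$\mathbb P\big(Y(\mathbf e_q)\in dy,\ a\le Y\le b\ \text{on}\ [0,\mathbf e_q]\big)=\frac{k}{\pi\cosh ky}\sqrt{\frac{\sinh k|a|\ \sinh kb}{\cosh k(y-a)\,\cosh k(b-y)}}\ dy.\tag{1.14}$$

*Consequently,*

$$\mathbb P\Big(\max_{[0,\mathbf e_q]}Y\le b\Big)=\frac2\pi\arctan\sqrt{\frac{e^{2kb}-1}2}.$$

**Remark 1.** These results explain Theorem A. At the zeros of $W_2$ we have $\widetilde Y=W_1$, and $W_1\circ\widetilde\tau$ is a Cauchy process by Spitzer's theorem [17]. Stopping at $\widetilde e$ gives the exponent $\lambda\coth(m\lambda)$. Hence (1.3) sees only the height of $D$, and the rest of the law of $X$ is carried by its shape. For general $X$, take $V=q$ in Theorem 1.3. Then $\Phi=\frac\pi{2m}(y+J(\xi))$, and the Fourier transform of (1.10) is (1.3).

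**Remark 2.** In Theorem 1.2, $Z-\widetilde Y$ is a Brownian motion in a wedge of angle $\pi(\alpha-1)$, reflected horizontally on both sides. This is a borderline case of the processes of Varadhan and Williams [18]. For symmetric $X$ we have $|\widetilde Y-W_1|\le|\cot(\pi\alpha/2)|\,|W_2|$, so the trajectory of $Y$ becomes Brownian as $\alpha\downarrow1$.

Theorem 1.1 does not cover Brownian $X$. In that case $Y$ is monotone on each excursion, and it is the time scale that needs describing. Theorem 1.4 does this, and gives a precise form to the folklore above: $\phi_\pm$ are exactly the functions that solve the Feynman–Kac problem for $2X$.

**Remark 3.** Taking the Fourier transform in the variable of $X$, so that $1/x$ becomes an integration, is Bertoin's method for proving (1.3); see [3] and [4, Section V.2]. The new point is that the resulting equation is a Cauchy–Riemann system in the level of $Y$ and the frequency of $X$. Condition (1.4) implies that $X$ has completely monotone jumps, a class studied by Rogers [14] and Kwaśnicki [13]. The last step in the proof of Theorem 1.1 is an intertwining argument of the kind introduced by Rogers and Pitman [15].

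Section 2 collects the facts we use, and Section 3 derives the equation on which all the proofs rest. Theorems 1.1–1.4 are proved in Sections 4–7, in this order. The letter $c$ denotes finite positive constants that may change from line to line.

## 2. Facts

**Fact 2.1.** (See Burdzy, Kang and Ramanan [7].) *Let $f_1\le f_2$ be continuous, with $f_1(0)\le0\le f_2(0)$. There is a unique continuous function $k$, the lazy path, such that:*

- *$k(0)=0$ and $f_1\le k\le f_2$;*
- *$k$ is non-increasing on every interval on which $k>f_1$;*
- *$k$ is non-decreasing on every interval on which $k<f_2$.*

*The map $(f_1,f_2)\mapsto k$ is non-anticipating and 1-Lipschitz for the uniform norm, and*

$$\max_{[s,t]}k=k(s)\vee\max_{[s,t]}f_1,\qquad\min_{[s,t]}k=k(s)\wedge\min_{[s,t]}f_2.\tag{2.1}$$

The Lipschitz bound and (2.1) follow from the definition. The difference of two lazy paths cannot increase while it exceeds the distance between their barriers, and $k$ cannot increase while it lies above $\max f_1$.

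**Fact 2.2.** *Let $\Omega=\{s+iv:\ 0<v<m,\ g_1(v)<s<g_2(v)\}$, where $g_1<g_2$ are continuous on $[0,m]$. Let $\widetilde T$ be the first time $Z$ hits the top or one of the two closed lateral sides of $\Omega$. For a real polynomial $\varphi(s,v)$ and $\kappa\ge0$, put*

$$U(z):=\mathbb E_z\big[e^{-\kappa\widetilde L(\widetilde T)}\varphi(Z(\widetilde T))\big].$$

*Then $U$ is continuous on $\overline\Omega$ and equals $\varphi$ on those three sides. Moreover $U=\Re H$, where $H$ is holomorphic in a neighbourhood of the union of $\Omega$, its open base and its open top. On the open base, $\partial_vU=\kappa U$.*

This is classical, and we recall the reasons. The double of $\Omega$ across its base is a Jordan domain, so its boundary points are regular. By the Markov property, the even extension of $U$ is a harmonic function minus the single layer Green potential of $\kappa U$ on the base. This gives the boundary condition.

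The Schwarz reflection principle now extends $iH'-\kappa H$ across the base, and hence also $H$, which solves a linear differential equation. It also extends $H(z)-\varphi(z-im,m)$ across the top.

**Fact 2.3.** (Measurable Riemann mapping theorem and Stoïlow factorization; see [1, Chapters 3 and 5].) *Let $\nu$ be measurable on a horizontal strip, with $\|\nu\|_\infty<1$. There is a quasiconformal solution $\Phi$ of $\bar\partial\Phi=\nu\,\partial\Phi$ that maps the closed strip homeomorphically onto any prescribed closed horizontal strip, preserving each edge and each end. It is unique up to a real translation.*

*Every $W^{1,2}_{\rm loc}$ solution of the equation is a holomorphic function of $\Phi$. The maps $\Phi^{\pm1}$ are locally Hölder continuous on the closed strips and preserve null sets. Composition with them preserves $W^{1,2}_{\rm loc}$ and changes Dirichlet integrals by at most a constant factor.*

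## 3. The resolvent equation

Only (1.1) is assumed in this section. The $q$-potential measure of $X$ has a density bounded by $\frac1{2\pi}\int|q+\psi|^{-1}$. Hence, for every starting point,

$$\mathbb E\int_0^\infty e^{-qt}|\varphi(X(t))|\,dt\le c(q)\,\|\varphi\|_1.\tag{3.1}$$

**Lemma 3.1.** *Let $\varphi(x)=\int\chi(\xi)e^{i\xi x}d\xi$ with $\chi\in L^2(\mathbb R)$. For every starting point of $X$,*

$$\mathbb E\sup_{s\le t}\Big|\int_0^s\varphi(X(r))\,dr\Big|^2\le c(t)\int_{\mathbb R}\frac{|\chi|^2}{1+\Re\psi}\,d\xi.$$

**Proof.** By (3.1) the left side is at most $c(t)\|\varphi\|_2^2$, so by approximation we may assume $\chi\in C_c^\infty$. Let $I$ be the integral on the right, and put

$$u(x):=\int\frac{\chi(\xi)e^{i\xi x}}{1+\psi(\xi)}\,d\xi.$$

By the Cauchy–Schwarz inequality, $\|u\|_\infty^2\le cI$. Itô's formula gives

$$\int_0^s\varphi(X(r))\,dr=u(X(0))-u(X(s))+\int_0^su(X(r))\,dr+N(s),$$

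where $N$ is a martingale with $\mathbb E|N(t)|^2=\mathbb E\int_0^t\Gamma(X(r))\,dr$. Here

$$\Gamma(x)=\sigma^2|u'(x)|^2+\int|u(x+z)-u(x)|^2\,\Pi(dz),$$

and $\sigma^2,\Pi$ are the Gaussian coefficient and the Lévy measure of $X$. Plancherel's formula yields

$$\|\Gamma\|_1=4\pi\int\frac{|\chi|^2\,\Re\psi}{|1+\psi|^2}\,d\xi\le4\pi I.$$

We conclude by (3.1) and Doob's inequality. ∎

Besides the kernels in (1.2) we shall use

$$k_n(x):=\frac1{2i}\int_{-n}^n{\rm sgn}(\xi)e^{i\xi x}d\xi=\frac{1-\cos nx}x,\qquad\delta_n(x):=\frac12\int_{-n}^n\Big(1-\frac{|\xi|}n\Big)e^{i\xi x}d\xi\ge0.$$

For $k_n$ and for $x^{-1}\mathbf 1_{\{|x|>\varepsilon\}}$, the functions $\chi$ converge boundedly to ${\rm sgn}(\xi)/(2i)$. For $\delta_n$ and for $\frac\pi{2\varepsilon}\mathbf 1_{\{|x|\le\varepsilon\}}$, they converge boundedly to $1/2$.

By Lemma 3.1, the limits (1.2) therefore exist in $L^2$, locally uniformly in time. They are also the limits of $Y_n(t):=\int_0^tk_n(X(s))\,ds$ and of $\int_0^t\delta_n(X(s))\,ds$, respectively. The bound is uniform in the starting point, so $Y$ and $L$ are continuous additive functionals and $(X,Y)$ is a strong Markov process. The measure $dL$ is carried by $\{X=0\}$.

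For an integrable function $\gamma$ put

$$S\gamma(\xi):=\frac1{2i}\int{\rm sgn}(\eta-\xi)\,\gamma(\eta)\,d\eta.$$

Then

$$(S\gamma)'=i\gamma,\qquad S\gamma(\pm\infty)=\pm\frac i2\int\gamma.\tag{3.2}$$

Let $V$ be a bounded Borel function with $V\ge q>0$, and write $A(y,\xi):=\psi(\xi)+V(y)$. Fix $x\in\mathbb R$ and a real $f\in C_c^\infty(\mathbb R)$, and define

$$w(y,\xi):=\mathbb E_{x,0}\int_0^\infty f(y-Y(t))\exp\Big(-\int_0^tV\big(y-Y(t)+Y(s)\big)ds\Big)e^{i\xi X(t)}\,dt.$$

This function is bounded, and $\xi\mapsto w(\cdot,\xi)$ is continuous in $L^1(dy)$. The substitution $h=y-Y(t)$ shows that

$$\int g(y)w(y,\xi)\,dy=\int f(h)\,\mathbb E_{x,h}\int_0^\infty M(t)g(Y(t))e^{i\xi X(t)}\,dt\,dh.\tag{3.3}$$

**Lemma 3.2.** *We have*

$$\iint(q+\Re\psi(\xi))\,|w(y,\xi)|^2\,dy\,d\xi\le\|f\|_2^2\int\frac{d\xi}{q+\Re\psi(\xi)}.\tag{3.4}$$

*In the sense of distributions on $\mathbb R^2$, with $S$ acting in the variable $\xi$,*

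$$Aw+\partial_ySw=f(y)e^{i\xi x}.\tag{3.5}$$

*Moreover, for $g\in C_c(\mathbb R)$,*

$$\frac12\iint g(y)w(y,\xi)\,d\xi\,dy=\int f(h)\,\mathbb E_{x,h}\int_0^\infty M(t)g(Y(t))\,dL(t)\,dh.\tag{3.6}$$

**Proof.** Suppose first that $V$ is smooth with bounded derivative. Define $M_n$ and $w_n$ like $M$ and $w$, with $Y_n$ in place of $Y$. Norms and inner products below are those of $L^2(dy)$. By Minkowski's inequality, $\|w_n(\cdot,\xi)\|$ and $\|\partial_yw_n(\cdot,\xi)\|$ are bounded in $\xi$.

For $g\in C_c^\infty$, apply Itô's formula to $M_n(t)g(Y_n(t))e^{i\xi X(t)}$, let $t\to\infty$, and integrate the initial level against $f$. This gives, for each $\xi$,

$$Aw_n+S_n\partial_yw_n=fe^{i\xi x},\qquad S_n\gamma(\xi):=\frac1{2i}\int_{|\eta-\xi|\le n}{\rm sgn}(\eta-\xi)\,\gamma(\eta)\,d\eta.\tag{3.7}$$

It follows that $\|w_n(\cdot,\xi)\|\le c(n)/(q+\Re\psi(\xi))$. Hence the integral

$$\frac1{2i}\iint_{|\eta-\xi|\le n}{\rm sgn}(\eta-\xi)\,\big\langle\partial_yw_n(\cdot,\eta),w_n(\cdot,\xi)\big\rangle\,d\eta\,d\xi$$

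converges absolutely. Integrating by parts in $y$ and exchanging $\xi$ and $\eta$, we see that it is purely imaginary. Now multiply (3.7) by $\overline{w_n}$, integrate, and take real parts:

$$\int(q+\Re\psi)\,\|w_n(\cdot,\xi)\|^2\,d\xi\le\|f\|\int\|w_n(\cdot,\xi)\|\,d\xi.$$

By the Cauchy–Schwarz inequality, $w_n$ satisfies (3.4).

By Lemma 3.1, $w_n\to w$ pointwise and boundedly. The convergence therefore also holds weakly in $L^2((q+\Re\psi)\,dy\,d\xi)$, and $w$ satisfies (3.4). For a test function $\theta$ on $\mathbb R^2$, dominated convergence shows that $S_n\theta\to S\theta$ strongly in the dual space $L^2((q+\Re\psi)^{-1}dy\,d\xi)$. So (3.7) passes to the limit and gives (3.5).

For Borel $V$, take mollifications $V_j\to V$ almost everywhere. By Fubini's theorem, the corresponding functions $w^{(j)}(\cdot,\xi)$ converge to $w(\cdot,\xi)$ in $L^1(dy)$. The bound (3.4) is uniform in $j$, so (3.4) and (3.5) again pass to the limit.

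Finally, integrate (3.3) against $\frac12(1-|\xi|/n)^+d\xi$. The left side tends to the left side of (3.6), by (3.4). The right side becomes

$$\int f(h)\,\mathbb E_{x,h}\int_0^\infty M(t)g(Y(t))\,\delta_n(X(t))\,dt\,dh.$$

The function $M(t)g(Y(t))$ is continuous, and the positive measures $\delta_n(X(t))\,dt$ converge to $dL(t)$ by Lemma 3.1. By (3.1), the contribution of $[t_0,\infty)$ is $O(e^{-qt_0})$ uniformly in $n$. This proves (3.6). ∎

For real $\xi\ge0$, the function $J(\xi)$ in (1.5) is defined under (1.1) alone.

**Lemma 3.3.** *Let $H(z)=e^{i\lambda z}$ with $\lambda\in\mathbb R$. For all $x,y\in\mathbb R$,*

$$\begin{aligned}&H(y+J(0))+\int_0^\infty e^{i\xi x}\,\frac d{d\xi}H(y+J(\xi))\,d\xi\\&\qquad=\mathbb E_{x,y}\int_0^\infty e^{-qt}\Big[qH(Y(t)+J(0))\,dt-iH'(Y(t))\,dL(t)\Big].\end{aligned}\tag{3.8}$$

**Proof.** We may take $y=0$. Both sides are continuous in $\lambda$, so it suffices to treat almost every $\lambda$. Put

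$$\gamma(\xi):=\mathbb E_{x,0}\int_0^\infty e^{-qt+i\lambda Y(t)+i\xi X(t)}\,dt.$$

For $V=q$, the Fourier transform of $w$ in $y$ is $\hat f(\lambda)\gamma(\xi)$. By Lemma 3.2, for almost every $\lambda$ the continuous function $\gamma$ is integrable and

$$(q+\psi)\gamma-i\lambda S\gamma=e^{i\xi x},\qquad\frac12\int\gamma=\mathbb E_{x,0}\int_0^\infty e^{-qt+i\lambda Y(t)}\,dL(t).$$

Since $J'=-i/(q+\psi)$, the first relation and (3.2) give

$$\frac d{d\xi}\Big(i\lambda\,e^{i\lambda J}S\gamma\Big)=-e^{i\xi x}\,\frac d{d\xi}e^{i\lambda J}.$$

Integrate over $(0,\infty)$, using $i\lambda S\gamma(0)=q\gamma(0)-1$ and $S\gamma(\infty)=\frac i2\int\gamma$. The result is

$$e^{i\lambda J(0)}+\int_0^\infty e^{i\xi x}\,\frac d{d\xi}e^{i\lambda J(\xi)}\,d\xi=q\gamma(0)e^{i\lambda J(0)}+\frac\lambda2\int\gamma,$$

which is (3.8). ∎

## 4. Proof of Theorem 1.1

We begin with the set $D$. Since $\Re(q/z)\ge0$, condition (1.4) shows that $q+\psi$ has no zeros in the closed right half-plane, and that

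$$|q+\psi(z)|\ge c|z|^{1+\delta},\qquad|z|\ge1.\tag{4.1}$$

So $J$ is continuous on the closed half-plane including $\infty$, and holomorphic in the interior.

The derivative of $iJ$ with respect to $\log z$ is $z/(q+\psi(z))$. It has positive real part on the convex set $\{|\Im\log z|\le\pi/2\}$. Integration along segments shows that $J$ is injective there, and that $\Im J$ decreases strictly from $m$ to 0 along every ray from the origin.

Thus $J$ is a homeomorphism onto a closed Jordan domain $D$. Its boundary consists of the two arcs $\{J(\pm i\lambda);\,0\le\lambda\le\infty\}$, and each of them is the graph of a continuous function $d_\pm$ of the height. As $J$ preserves orientation, $\{J(i\lambda)\}$ is the right-hand arc. This proves the first assertion of the theorem.

To a value $x$ of $X$ we attach the random boundary point $J(i\mathbf e_1/x)$ of $D$. It lies on the right arc if $x>0$ and on the left arc if $x<0$, and it equals 0 if $x=0$. Define

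$$\Lambda H(x,y):=\mathbb E\,H\big(y+J(i\mathbf e_1/x)\big).$$

**Lemma 4.1.** *Let $a'<y<b'$, let $T'$ be the exit time of $Y$ from $(a',b')$, and let $H$ be holomorphic in a neighbourhood of $[a',b']+D$. Under $\mathbb P_{x,y}$, the process*

$$e^{-qt}\Lambda H(X(t),Y(t))+\int_0^te^{-qs}\Big[qH(Y(s)+J(0))\,ds-iH'(Y(s))\,dL(s)\Big],\tag{4.2}$$

*stopped at $T'$, is a martingale.*

**Proof.** First let $H(z)=e^{i\lambda z}$. We claim that the left side of (3.8) equals $\Lambda H(x,y)$. This is clear for $x=0$. For $x>0$, (4.1) allows us to rotate the path of integration to the positive imaginary axis. The left side becomes

$$H(y+J(0))+\int_0^\infty e^{-rx}\frac d{dr}H(y+J(ir))\,dr=\int_0^\infty xe^{-rx}H(y+J(ir))\,dr=\Lambda H(x,y).$$

For $x<0$, rotate to the negative imaginary axis instead. By (3.8) and the Markov property, (4.2) is therefore a martingale.

In general, the stopped process at time $t$ depends continuously in $L^1(\mathbb P)$ on the restrictions of $H$ and $H'$ to $[a',b']+D$, taken with the uniform norm. This compact set has connected complement. By Runge's theorem, $H$ is a uniform limit of polynomials in a neighbourhood of it. Polynomials are in turn locally uniform limits of linear combinations of the functions $e^{i\lambda z}$, $\lambda\in\mathbb R$. The lemma follows. ∎

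Fix $a<b$. Let $\Omega$ and $\widetilde T$ be as in Fact 2.2, with $g_1=a+d_-$ and $g_2=b+d_+$. Let $T$ be the exit time of $Y$ from $(a,b)$, and put

$$\Xi:=\begin{cases}Y(T)+J\big(i\mathbf e_1/X(T)\big)&\text{if }T<\mathbf e_q,\\ Y(\mathbf e_q)+J(0)&\text{otherwise,}\end{cases}$$

with $\mathbf e_1$ independent of $(X,\mathbf e_q)$.

**Lemma 4.2.** *Let $x\in\mathbb R$ and $a<y<b$. Under $\mathbb P_{x,y}$, the pair $(\Xi,L(T\wedge\mathbf e_q))$ has the same law as $(Z(\widetilde T),\widetilde L(\widetilde T))$, where $Z$ starts from the random point $y+J(i\mathbf e_1/x)$.*

**Proof.** Take $\varphi,\kappa,U,H$ as in Fact 2.2, and put $u:=\Lambda U$. This function is bounded and continuous on $\mathbb R\times[a,b]$, and $u(0,\cdot)=U$ on $[a,b]$.

Lemma 4.1 applies to $H$ whenever $a<a'<y<b'<b$. On the base of $\Omega$,

$$\Re(-iH')=-\partial_vU=-\kappa\,u(0,\cdot).$$

Recall that $dL$ is carried by $\{X=0\}$. Taking real parts in (4.2) and integrating by parts against $e^{-\kappa L}$, we find that

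$$e^{-qt-\kappa L(t)}u(X(t),Y(t))+\int_0^tqe^{-qs-\kappa L(s)}\varphi(Y(s)+J(0))\,ds,$$

stopped at $T'$, is a bounded martingale.

Let $a'\downarrow a$ and $b'\uparrow b$. On $\{T<\infty\}$ the times $T'$ increase strictly to $T$. By quasi-left-continuity, $X$ is then almost surely continuous at $T$. Hence

$$u(x,y)=\mathbb E_{x,y}\Big[e^{-qT-\kappa L(T)}u(X(T),Y(T))+\int_0^Tqe^{-qs-\kappa L(s)}\varphi(Y(s)+J(0))\,ds\Big],\tag{4.3}$$

where the first term is zero if $T=\infty$.

If $Y(T)=b$, then $X(T)\ge0$, since otherwise $Y$ would be strictly decreasing in a neighbourhood of $T$. Likewise $X(T)\le0$ if $Y(T)=a$. So on $\{T<\mathbf e_q\}$ the point $\Xi$ lies on the corresponding lateral side of $\Omega$, where $U=\varphi$. Therefore (4.3) reads

$$\mathbb E\,U\big(y+J(i\mathbf e_1/x)\big)=\mathbb E_{x,y}\big[e^{-\kappa L(T\wedge\mathbf e_q)}\varphi(\Xi)\big].$$

As $\kappa\ge0$ and the polynomial $\varphi$ are arbitrary, the lemma is proved. ∎

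We now iterate. Fix $\varepsilon>0$, put $T_0:=0$, and define

$$T_{j+1}:=\mathbf e_q\wedge\inf\{t>T_j:\ |Y(t)-Y(T_j)|=\varepsilon\}.$$

Define $\widetilde T_j$ in the same way from $\widetilde Y$ and $\widetilde e$. Let $R_j:=J(i\mathbf e_1/X(T_j))$ if $T_j<\mathbf e_q$, and $R_j:=J(0)$ otherwise. We claim that for every $n$

$$\Big(\big(Y(T_j),L(T_j)\big)_{j\le n},\ R_n\Big)\ \overset{\rm law}=\ \Big(\big(\widetilde Y(\widetilde T_j),\widetilde L(\widetilde T_j)\big)_{j\le n},\ Z(\widetilde T_n)-\widetilde Y(\widetilde T_n)\Big).\tag{4.4}$$

For $n=0$ all entries vanish. Assume (4.4) for some $n$. If the last entry is $J(0)$, the process has been stopped and nothing changes at the next step. Otherwise let $y$ be the current level, and take $(a,b)=(y-\varepsilon,y+\varepsilon)$.

On the right side of (4.4), (2.1) shows that $\widetilde T_{n+1}$ is the first time after $\widetilde T_n$ at which $Z$ hits the top or a lateral side of $\Omega$. The new value of $\widetilde Y$ is a function of the hitting point $z$. It is $b$ on the right side of $\Omega$, $a$ on the left side, and $z-J(0)$ on the top.

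On the left side of (4.4), apply the strong Markov property at $T_n$ and Lemma 4.2. Given the past, the pair

$$\big(Y(T_{n+1})+R_{n+1},\ L(T_{n+1})-L(T_n)\big)$$

is distributed as the hitting point and the local time of $Z$ started from $y+R_n$, averaged over the variable $\mathbf e_1$ in $R_n$. Also, $Y(T_{n+1})$ is the same function of that point as above.

Thus the two vectors at step $n+1$ are obtained in law from those at step $n$ by the same transition kernel. This proves (4.4).

By continuity of the paths, $T_j=\mathbf e_q$ and $\widetilde T_j=\widetilde e$ for all large $j$. So the polygonal lines through the points $(Y(T_j),L(T_j))$ and through the points $(\widetilde Y(\widetilde T_j),\widetilde L(\widetilde T_j))$ have the same law.

Each polygonal line is within Fréchet distance $2\varepsilon$ of the corresponding path in (1.6). Indeed, each segment can be parametrized so that its second coordinate equals the local time, and the first coordinates then differ by at most $2\varepsilon$. Letting $\varepsilon\to0$ gives (1.6). ∎

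## 5. Proof of Theorem 1.2

Here $\psi(z)=c_0z^\alpha e^{-i\pi\alpha(\rho-1/2)}$ for some $c_0>0$. Jumps of both signs mean that $\alpha\rho<1$ and $\alpha\hat\rho<1$. On the closed right half-plane, the argument of $\psi(z)/z$ ranges from $\pi/2-\pi\alpha\rho$ to $\pi\alpha\hat\rho-\pi/2$. So (1.4) holds with $\delta=\alpha-1$.

Write $J_q$ for $J$. Since $|q+\psi(z)|\ge c|z|^\alpha$ with $c$ independent of $q$, we have, as $q\to0$,

$$J_q(z)\to J_0(z):=\frac{i\,e^{i\pi\alpha(\rho-1/2)}}{c_0(\alpha-1)}\,z^{1-\alpha},$$

uniformly on $\{|z|\ge r\}$ for each $r>0$. For $\lambda>0$, the arguments of $J_0(i\lambda)$ and $J_0(-i\lambda)$ are $\pi-\pi\alpha\hat\rho$ and $\pi\alpha\rho$. Consequently $m\to\infty$ and, locally uniformly in $v\ge0$,

$$d_+(v)\to-v\cot(\pi\alpha\hat\rho),\qquad d_-(v)\to v\cot(\pi\alpha\rho).$$

By Fact 2.1, the lazy paths of Theorem 1.1 converge locally uniformly to the process $\widetilde Y$ of Theorem 1.2.

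Stop both sides of (1.6) when the second coordinate first exceeds $l$. The times $\tau(l)$ and $\widetilde\tau(l)$ are finite, so $\tau(l)<\mathbf e_q$ and $\widetilde\tau(l)<\widetilde e$ with probability tending to 1. This proves the first identity in (i). Then (1.7) follows from (2.1) and the fact that $\widetilde Y=W_1$ when $W_2=0$.

By (i) and (2.1), the probability in (ii) is the probability that $Z$ hits the ray from $b$ with direction $\pi-\pi\alpha\hat\rho$ before the ray from $a$ with direction $\pi\alpha\rho$. Together with $[a,b]$, these rays bound a convex region $\Omega$, with angles $\pi\alpha\rho$ at $a$ and $\pi\alpha\hat\rho$ at $b$. The Schwarz–Christoffel map

$$z\mapsto a+(b-a)\,\frac{\Gamma(\alpha)}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\int_0^zs^{\alpha\rho-1}(1-s)^{\alpha\hat\rho-1}\,ds$$

takes the upper half-plane onto $\Omega$, and it takes the point $u$ of (1.8) to 0. By reflection, it maps the plane slit along $(-\infty,0]$ and $[1,\infty)$ onto the double of $\Omega$. In the slit plane, the harmonic measure of $[1,\infty)$ seen from $u$ is $\frac2\pi\arcsin\sqrt u$. Conformal invariance of $W_1+iW_2$ gives (ii). ∎

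## 6. Proof of Theorem 1.3

Let $q:=\inf V$. We first construct $\Phi$. Use the coordinate

$$r:=\int_\xi^\infty\frac{d\eta}{1+\Re\psi(\eta)},$$

which turns $\mathbb R\times[-\infty,\infty]$ into a closed strip $\Sigma$ of finite width. Equation (1.9) becomes

$$\partial_y\Phi=-iB\,\partial_r\Phi,\qquad B:=\frac{A}{1+\Re\psi}.$$

This is the Beltrami equation in $y+ir$ with coefficient $\nu=(B-1)/(B+1)$. By (1.1), $B$ stays in a compact subset of the open right half-plane, so $\|\nu\|_\infty<1$.

Fact 2.3 gives a solution $\Phi$ mapping $\Sigma$ onto $\{0\le\Im z\le\pi\}$. Since $A(y,-\xi)=\overline{A(y,\xi)}$, uniqueness implies

$$\Phi(y,-\xi)=\overline{\Phi(y,\xi)}+i\pi.$$

The restriction to $\xi\ge0$ is the map in the theorem. Its uniqueness also follows from Fact 2.3.

Next, take $x=0$ in Lemma 3.2 and put

$$f_*(y):=\int_y^\infty f,\qquad P(y,\xi):=f_*(y)+Sw(y,\xi).$$

By (3.2) and (3.5),

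$$\partial_yP=-Aw,\qquad\partial_\xi P=iw.\tag{6.1}$$

So $P$ solves (1.9).

By (1.1) and (3.4), both $\partial_yP=-Aw$ and $\partial_rP=-i(1+\Re\psi)w$ are square integrable with respect to $dy\,dr$. Also $|Sw(y,\xi)|\le\frac12\int|w(y,\eta)|\,d\eta$, and this bound belongs to $L^2(dy)$. Thus $Sw\in W^{1,2}(\Sigma)$.

Since $w(y,-\xi)=\overline{w(y,\xi)}$, the function $Sw$ is real at $\xi=0$ and purely imaginary at $\xi=\pm\infty$. In particular,

$$\Re P-f_*\in W^{1,2}_0(\Sigma).\tag{6.2}$$

By Fact 2.3, $P=Q\circ\Phi$ with $Q$ holomorphic in $\{0<\Im z<\pi\}$. Transport $f_*$, regarded as a function on $\Sigma$, by $\Phi$. The resulting function is continuous on the closed strip, is constant near each end, and has finite Dirichlet integral.

Map the strip conformally onto a disc. By (6.2) and Fact 2.3, $\Re Q$ differs there from the transported function by an element of $W_0^{1,2}$. Dirichlet's principle shows that $\Re Q$ is the bounded harmonic function whose value at the boundary points $s$ and $s+i\pi$ is $f_*(F^{-1}(s))$.

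Now let

$$p(z):=\frac1{\pi i}\log\tanh\frac z2,\qquad0<\Im z<\pi.$$

Its real part is bounded, with boundary values $\mathbf 1_{\{\Re z<0\}}$. On the middle line,

$$p(s+i\pi/2)=\frac2\pi\arctan e^{-s}.\tag{6.3}$$

Therefore $Q(z)$ and $\int f(h)\,p(z-F(h))\,dh$ have the same real part. Both are real on the middle line, so they coincide:

$$P(y,\xi)=\int f(h)\,p\big(\Phi(y,\xi)-F(h)\big)\,dh.\tag{6.4}$$

We take (6.4) as the continuous version of $P$. Because $w(\cdot,\xi)$ is continuous in $L^1(dy)$, the first relation in (6.1) then holds for every finite $\xi$. Since $P(y,\xi)\to0$ as $y\to\infty$,

$$P(y,\xi)=\int_y^\infty A(y',\xi)\,w(y',\xi)\,dy'.$$

In view of (3.3), this is (1.11) integrated against $f(h)\,dh$.

Next take imaginary parts in (6.4) and let $\xi\to\infty$. By (3.2), for almost every $y$,

$$\frac12\int w(y,\eta)\,d\eta=\frac1\pi\int f(h)\log\coth\frac{|F(y)-F(h)|}2\,dh.$$

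Dominated convergence applies here because $\Phi^{-1}$ is locally Hölder continuous, so the integrand is $O(1+|\log|y-h||)$. In view of (3.6), this is (1.10) integrated against $f(h)\,dh$, for $g\in C_c(\mathbb R)$.

It remains to remove $f$. The right sides of (1.10) and (1.11) are continuous in $h$, so it suffices to show that the left sides are too.

If $V$ is constant, both sides of (1.11) are right-continuous functions of $y-h$, so (1.11) holds for every $h$. Taking $\xi=0$, we see that $Y(\mathbf e_q)$ has a density. Hence, for every bounded Borel function $\theta$,

$$\mathbb E_{0,0}\int_0^\infty e^{-qt}\,\big|\theta(h+Y(t))-\theta(h'+Y(t))\big|\,dt\to0\qquad\text{as }h'\to h.$$

Apply this to $\theta=V$ and to $\theta=\mathbf 1_{(y,\infty)}$. Since $M(t)\le e^{-qt}$ and $\mathbb E\int_0^\infty e^{-qt}dL(t)<\infty$, the required continuity follows for general $V$.

This proves (1.11), and also (1.10) for $g\in C_c(\mathbb R)$ and hence for Borel $g\ge0$. Finally, (1.12) follows from (1.11) with $\xi=0$, from (6.3), and from the identity $\int_0^\infty M(t)V(Y(t))\,dt=1$. ∎

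## 7. Proof of Theorem 1.4

Now $\psi(\xi)=\xi^2/2$. If $2\phi''=V\phi$ and $N:=\xi\phi(y)+2i\phi'(y)$, then

$$\partial_yN-i\Big(\frac{\xi^2}2+V\Big)\partial_\xi N=-\frac{i\xi}2\,N.$$

The factor on the right does not depend on $\phi$. So the locally Lipschitz quotient

$$K(y,\xi):=\frac{\xi\phi_+(y)+2i\phi_+'(y)}{\xi\phi_-(y)+2i\phi_-'(y)}$$

solves (1.9).

For fixed $y$, the map $\xi\mapsto K(y,\xi)$ is a Möbius transformation. It takes $[0,\infty]$ onto the upper half-circle whose diameter joins $\phi_+'/\phi_-'<0$ to $\phi_+/\phi_->0$. As $y$ runs through $\mathbb R$, the moduli of both endpoints increase strictly from 0 to $\infty$. Hence these half-circles are disjoint and fill the upper half-plane.

By the uniqueness in Theorem 1.3, we may take $\Phi=\frac12\log K$. Thus

$$e^{2F}=\frac{\phi_+}{\phi_-},\qquad e^{2G}=-\frac{\phi_+'}{\phi_-'},\qquad G'=\frac{\omega V}{-4\phi_+'\phi_-'}.$$

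Differentiating (1.12), we find that the density in (i) is

$$\frac{G'(y)}{\pi V(y)\cosh(G(y)-F(h))}.$$

This equals (1.13), because

$$2\cosh\big(G(y)-F(h)\big)=\frac{\phi_+'(y)\phi_-(h)-\phi_-'(y)\phi_+(h)}{\sqrt{-\phi_+'(y)\phi_-'(y)\,\phi_+(h)\phi_-(h)}}.$$

For (ii), take $h=0$ and $V=q+n\mathbf 1_{\mathbb R\setminus[a,b]}$, and let $n\to\infty$. Since $Y$ is continuous, $M(t)$ decreases to $e^{-qt}$ times the indicator that $Y$ stays in $[a,b]$ up to time $t$. With $\varepsilon_n:=\sqrt{q/(q+n)}$, we may choose on $[a,b]$

$$\phi_+(y)=\sinh k(y-a)+\varepsilon_n\cosh k(y-a),\qquad\phi_-(y)=\sinh k(b-y)+\varepsilon_n\cosh k(b-y).$$

The denominator of the middle factor in (1.13) is then $\omega\cosh ky$. Multiplying (1.13) by $q=2k^2$ and letting $n\to\infty$ gives (1.14).

As $a\to-\infty$, the density in (1.14) increases to

$$\frac{k}{\pi\cosh ky}\sqrt{\frac{e^{-ky}\sinh kb}{\cosh k(b-y)}}=\frac d{dy}\,\frac2\pi\arctan\sqrt{\frac{e^{ky}\sinh kb}{\cosh k(b-y)}}.$$

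Integration over $(-\infty,b)$ gives the law of the maximum. ∎
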